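\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\L{\mathcal L}\def\K{\mathcal K}\def\J{\mathcal J}\def\O{\mathcal O}
\def\T{\mathcal T}\def\B{\mathcal B}\def\E{\mathcal E}\def\Q{\mathcal Q}
\def\M{\overline{\mathcal M}}\def\t{\mathbf t}\def\cc{\mathbf c}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\bS{\overline\Sigma}\def\git{/\!/}\def\gt{\mathfrak g/\mathfrak t}
\def\ev{\operatorname{ev}}\def\Eu{\operatorname{Eu}}\def\Exp{\operatorname{Exp}}
\def\Eff{\operatorname{Eff}}\def\Det{\operatorname{Det}}
\def\spe{\operatorname{sp}}\def\ind{\operatorname{ind}}\def\vir{\mathrm{vir}}

\title{Non-Abelian Localization in Quantum K-Theory\\ of GIT Quotients}
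\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Givental and Yan which expresses genus-0 permutation-invariant quantum K-theory of a non-singular GIT quotient $C\git G$ through that of the abelian quotient $C\git T$. Here $C$ is any smooth variety projective over an affine one, and no torus action on the quotients is needed. As an application, we parameterize the whole range of the big J-function of any non-singular quotient of a representation by one $q$-hypergeometric formula.
\end{abstract}

\section{Introduction}

A quotient $X=C\git G$ by a connected reductive group has a simpler companion, the quotient $Y=C\git T$ by a maximal torus. The expectation that Gromov--Witten invariants of $X$ form the Weyl-invariant part of those of $Y$, twisted by the bundle $\gt$, goes back to K.~Hori and C.~Vafa \cite{HV}. It was made precise for quantum cohomology in \cite{BCK,CKS}. A.~Givental and X.~Yan established a K-theoretic version for grassmannians \cite[Theorem 4.1]{GY}. They conjectured that for every non-singular GIT quotient, the range $\L_X$ of the big J-function comes from the Weyl-invariant part of the twisted cone $\L_{\Pi\gt}$ of $Y$, by identifying Novikov's variables and sending the twisting parameter $\Lambda_0$ to $1$.

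The strongest result known to us is Yan's proof for partial flag varieties \cite{Yan}. Like the original argument, it rests on a torus action with isolated fixed points. For linear $C$, Y.~Wen's computation \cite{Wen} and the wall-crossing of M.~Zhang and Y.~Zhou \cite{ZZ} give one point of $\L_X$. E.~Gonz\'alez and C.~Woodward \cite{GW} abelianize K-theoretic gauged potentials, with marked points not permuted. For related results in cohomology see \cite{Webb,CLS,CFK}.

In this paper we prove the conjecture for all smooth $C$ projective over an affine variety. Non-singularity means that $G$ and $T$ act freely on their semistable loci. We do not treat orbifold quotients.

In Section 2 we state the theorem. This includes saying what the limit $\Lambda_0\to1$ means, since without a torus action the naive limit fails to exist even for grassmannians.

In Section 3 we set up the moduli spaces. They are Woodward's spaces of scaled affine gauged maps \cite{Wo}, described by curves with a vector field (cf.\ \cite{Zah}) and supplied with light marked points (cf.\ \cite{CK}). Properness of the original spaces is proved in \cite{GSW}. We give a direct proof for our version.

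In Section 4 we localize with respect to rescaling the vector field. This yields a non-linear equation which depends only on $X$ and whose solutions form $\L_X$. The resulting mirror theorem is a permutation-invariant counterpart of the localized adiabatic limit theorems of \cite{Wo,GW}. The device of showing that an I-function and a J-function solve the same recursion is familiar from \cite{CJR,Wang}.

In Section 5 we derive the properties of ruling spaces and level structures that we need. Versions of them appear in \cite{G8,RZ,GY}, and we include proofs valid in our generality.

In Section 6 we prove the conjecture. We deduce it from a statement about tangent spaces, modelled on \cite{CKS}, which also handles inputs depending on Novikov's variables.

In Section 7 we extend \cite[Theorem 4.1]{GY} in its original form, and answer the question posed in \cite{Yan} for non-singular quotients of a representation with weights $\chi$. Namely, $\L_X$ consists of the series
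\begin{equation}\label{intro}
(1-q)\sum_d Q^{\bar d}\,\nu(Pq^d,q)\,
\Exp\Big(\frac{\tau(Pq^d)}{1-q}\Big)\,
\frac{\prod_\alpha\gamma_{\alpha(d)}(P^\alpha)}{\prod_\chi\gamma_{\chi(d)}(P^\chi)} .
\end{equation}
Here $d$ runs over cocharacters, $\alpha$ over roots, the parameters $\nu,\tau$ are Weyl-invariant Laurent polynomials, and
\[
\Exp(x):=e^{\sum_{k>0}\Psi^k(x)/k},\qquad
\gamma_k(x):=\frac{\prod_{m\le k}(1-q^mx)}{\prod_{m\le0}(1-q^mx)} .
\]

\section{Big J-functions and the correspondence}

Let $C$ be a smooth connected complex variety, projective over its affinization $C_0$. Let a connected reductive group $G$ act on $C$, with an ample linearization $\O(1)$. We assume that $G$ acts freely on the non-empty semistable locus $C^{ss}$, and put $X=C^{ss}/G$.

All K-groups are rational, and equivariant for a torus $A$ (possibly trivial) whose action commutes with $G$. They may be algebraic or topological. In the latter case virtual structure sheaves are regarded as classes in K-homology, as in \cite{Lee}. The proofs are the same, since the localization identities below are identities between algebraic classes. The Kirwan map $\kappa_G\colon K_G(C)\to K(X)$ is onto: coherent sheaves extend from open subsets, and for the topological case see \cite{HaL} and \cite[Section 3]{HL}.

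Let $\Eff_G\subset H_2^G(C;\QQ)$ be the semigroup generated by the classes of rational curves in $C$ and of maps $\PP^1\to[C/G]$ landing generically in $X$. By Lemma \ref{bound}, its non-zero elements have positive degree on $\O(1)$, and there are finitely many of each degree. A \emph{ground ring} is a $\QQ$-algebra $R$ with Adams operations and a complete multiplicative filtration $R=R_0\supset R_+=R_1\supset\cdots$ such that $\Psi^kR_n\subset R_{kn}$. It carries Novikov's monomials $Q^\beta\in R_{\deg\beta}$ with $\Psi^kQ^\beta=Q^{k\beta}$.

The loop space $\K$ is the completed tensor product of $R$ with the localization of $K(X)[q^{\pm1}]$ at all $1-\lambda q^k$, where $k>0$ and $\lambda$ is a character of $A$. We put $\Psi^kq=q^k$. We have $\K=\K_+\oplus\K_-$, where $\K_+$ consists of Laurent polynomials, and $\K_-$ of functions regular at $0$ and vanishing at $\infty$.

Write $\Eu_y(V)=\sum_i(-y)^i\bigwedge^iV^\vee$, $\Eu=\Eu_1$, and $\Det V=(-1)^{\operatorname{rk}V}\det V$. A \emph{twisting} consists of a vector bundle $E$ and a multiplicative class $\cc$. The class is either $\Det^{-1}$, or a product of integer powers of classes $\Eu_y(V)$ and $\Eu_y(V^\vee)$ with formal variables $y\in R_+$, $\Psi^ky=y^k$. On a family of maps $\phi$ from curves $\Sigma$ with a marked point $p_0$, we abbreviate $\cc\big(R\Gamma(\Sigma,\phi^*E(-p_0))\big)$ to $\cc$. For $\t\in\K_+$ with coefficients in $R_+$, the big J-function is
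\[
\J(\t)=1-q+\t(q)+\sum_{m,\beta}Q^\beta\,
\ev_{0*}\Big[\frac{\cc\,\O^\vir}{1-qL_0}\prod_{i=1}^m(\ev_i^*\t)(L_i)\Big]^{S_m}.
\]
The push-forward is taken from $\M_{0,1+m}(X,\beta)/S_m$, so a cycle of length $r$ applies $\Psi^r$ to the coefficients of $\t$. For projective $X$ and topological K-theory this is the definition in \cite{GY}. The range of $\J$ is the cone $\L$, written $\L_X$ when $\cc=1$. Note that
\begin{equation}\label{approx}
\t\equiv\t'\bmod R_n\quad\Longrightarrow\quad \J(\t)-\J(\t')\equiv\t-\t'\bmod R_{n+1}.
\end{equation}
Let $\varepsilon$ be a variable of filtration one with $\varepsilon^2=0$ and $\Psi^k\varepsilon=0$ for $k>1$. The \emph{tangent space} $\T_f$ consists of those $h$ for which $f+\varepsilon h$ lies in the cone over $R[\varepsilon]$. It is the graph of an $R$-linear map $\K_+\to\K_-$ which raises the filtration.

Now let $T\subset B\subset G$ be a maximal torus and the Borel subgroup with positive roots, and let $W$ be the Weyl group. Suppose that $T$ acts freely on its own semistable locus, with quotient $Y$. For a character $\chi$, let $P^\chi$ be the dual of the associated line bundle, and $\chi(\beta)=-\deg_\beta P^\chi$.

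Denote by $\bar\beta\in H_2^G(C;\QQ)$ the image of $\beta\in\Eff_T$. These images contain $\Eff_G$, since $G$-bundles on $\PP^1$ reduce to $T$. Fix a ground ring $R$ with monomials $Q^{\bar\beta}$, and put $\widetilde R=R[[\widetilde Q^\beta:\beta\in\Eff_T]]$. The specialization $\spe\colon\widetilde R\to R$ sends $\widetilde Q^\beta$ to $Q^{\bar\beta}$. The group $W$ acts on $Y$ and on $\widetilde R$. Let $\L_Y^W$ be the set of invariant points of $\L_Y$ over $\widetilde R$.

The cone $\L_{\Pi\gt}$ is that of $Y$ twisted by $(\gt,\Eu_{\Lambda_0})$, over $\widetilde R[[\Lambda_0]]$. Define operators $\widehat P^\chi$, $\Gamma$, $\Xi$ which multiply the $\widetilde Q^\beta$-term of a series by, respectively,
\[
P^\chi q^{\chi(\beta)},\qquad
\prod_\alpha\gamma_{\alpha(\beta)}(\Lambda_0P^\alpha),\qquad
\prod_{\alpha>0}(-P^\alpha)^{\alpha(\beta)}q^{\alpha(\beta)(\alpha(\beta)+1)/2}.
\]
Put $\Delta=\prod_{\alpha>0}(1-P^{-\alpha})$ and $\widehat\Delta=\prod_{\alpha>0}(1-\widehat P^{-\alpha})$. For all integers $k$ we have
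\begin{equation}\label{pair}
\gamma_k(x)\gamma_{-k}(x^{-1})=(-x)^kq^{k(k+1)/2}\,\frac{1-q^{-k}x^{-1}}{1-x^{-1}} .
\end{equation}
So, as rational functions on the torus, $\Gamma|_{\Lambda_0=1}=\Delta^{-1}\Xi\widehat\Delta$.

It remains to divide by $\Delta$. The open subset $Y^\circ=C^{ss}/T$ of $Y$ has the same K-theory as the flag bundle $p\colon C^{ss}/B\to X$. Put
\[
\pi(h):=|W|^{-1}p_*(h|_{Y^\circ}).
\]
Then $\pi(\Delta\,\kappa_Ta)=\kappa_Ga$ for $a\in K_G(C)$ (Lemma \ref{weyl}). Accordingly, for $W$-invariant $f$ we define
\begin{equation}\label{lim}
\lim\Gamma f:=\pi\spe\Xi\widehat\Delta f .
\end{equation}

\begin{Theorem}\label{main}
Suppose that $G$ and $T$ act freely on their semistable loci.
\begin{enumerate}
\item[\rm(a)] Over $\widetilde R[[\Lambda_0]]$ we have $\L_{\Pi\gt}^W=\Gamma\L_Y^W$.
\item[\rm(b)] The map $f\mapsto\lim\Gamma f$ sends $\L_Y^W$ onto $\L_X$.
\end{enumerate}
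\end{Theorem}

\begin{Remark}
Suppose that $A$ acts on $Y^\circ$ with isolated fixed points at which all $P^\alpha\ne1$, as in \cite{GY}. Then the fixed point formula for $p_*$ shows that \eqref{lim} is the ordinary limit of the components of $\spe\Gamma f$ at these points. In general one must set $\Lambda_0=1$ before imposing the relations of the K-ring. For instance, in the non-equivariant twisted series of $\mathrm{Gr}_{2,N}$, the rank of the coefficient of $Q$ at $q=0$ is $2/(1-\Lambda_0)$.

An arbitrary power series in $\Lambda_0$ has no value at $1$, so not every point of $\L_{\Pi\gt}^W$ can have a limit. If the input of $f$ is polynomial in $\Lambda_0$ modulo each $\widetilde R_n$, one sets $\Lambda_0=1$ in it and applies (b).
\end{Remark}

\section{Curves with a vector field}

The maximal torus is not assumed to act freely in Sections 3 and 4.

\begin{Lemma}\label{bound}
There is $\eta>0$ with the following property. If a $G$-bundle $\E$ on $\PP^1$ is induced from a $T$-bundle of degree $d$, and a section $\phi$ of $\E\times_GC$ is generically semistable, then $\deg\phi\ge\eta\|d\|$. In particular, $\deg\phi>0$ unless $\E$ is trivial and $\phi$ is constant.
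\end{Lemma}

\begin{proof}
Replacing $\O(1)$ by a power, embed $C$ equivariantly in $\PP(V)\times V'$. Then $\phi$ gives a line subbundle of degree $-\deg\phi$ in $\bigoplus V_\chi\otimes\O(\chi(d))$, and a section of $\bigoplus V'_\chi\otimes\O(\chi(d))$. Let $\sigma,\sigma'$ be the sets of weights of their non-zero components. Then $\chi(d)\ge-\deg\phi$ for $\chi\in\sigma$, and $\chi(d)\ge0$ for $\chi\in\sigma'$.

The generic value of $\phi$ is stable. By the Hilbert--Mumford criterion, $\min_{\chi\in\sigma}\chi$ is negative at the non-zero points of the closed cone where all $\chi\in\sigma'$ are non-negative. Hence it is at most $-\eta\|\cdot\|$ there. Only finitely many pairs $\sigma,\sigma'$ occur.
\end{proof}

Let $\bS$ be a nodal curve of genus $0$ with dualizing sheaf $\omega$ and a smooth point $p_0$, and let $\xi\in H^0(\bS,\omega^{-1}(-2p_0))$. On each component, $\xi$ is a vector field vanishing at the nodes, with opposite linear parts on the two branches of a node. A non-zero vector field on $\PP^1$ has only two zeros. Moving away from $p_0$, we see that on each component either $\xi=0$, or $\xi=\partial_w$ and $w=\infty$ is the only special point. We call components of the second kind \emph{legs}. The others form the \emph{stem}, which is connected and contains $p_0$ if it is non-empty. Let $\bS^\circ$ be the union of the affine lines $w\ne\infty$ of the legs.

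The stack $Z_{m,n,\beta}$ parameterizes the following data:
\begin{itemize}
\item $(\bS,p_0,\xi)$ as above, a $G$-bundle $\E$ on $\bS$, and \emph{light} points $y_1,\dots,y_n\in\bS^\circ$, which may coincide;
\item a nodal curve $\Sigma$ of genus $0$ with a map $c\colon\Sigma\to\bS$ which is an isomorphism except over finitely many points of $\bS^\circ$, and distinct smooth points $p_1,\dots,p_m$ of $\Sigma$ lying over $\bS^\circ$;
\item a section $\phi$ of $c^*\E\times_GC$ of class $\beta$, semistable over $\bS\setminus\bS^\circ$.
\end{itemize}
We impose stability. Each component which is contracted by $c$ or lies in the stem must have positive degree or at least three special points. Each leg, together with the trees over it, must have positive degree or carry some $p_i$ or $y_j$. Equivalently, the automorphism group is finite.

\begin{Proposition}[cf.\ \cite{GSW}]\label{proper}
$Z_{m,n,\beta}$ is a Deligne--Mumford stack of finite type with a perfect obstruction theory, and the evaluation $\ev_0\colon Z_{m,n,\beta}\to X$ at $p_0$ is proper.
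\end{Proposition}

\begin{proof}
The data other than $\xi$ and $\phi$ form a smooth Artin stack, since a contraction of rational trees deforms uniquely with its source. The set $\bS\setminus\bS^\circ$ is the zero locus of $\xi$ as a section of $\omega^{-1}(-p_0)$, so it is closed in families. Thus all our conditions are open in the stack of pairs $(\phi,\xi)$. The relative obstruction theory is given by
\begin{equation}\label{pot}
R\Gamma(\Sigma,\phi^*T_C)\oplus R\Gamma(\bS,\omega^{-1}(-2p_0)).
\end{equation}
Lemma \ref{bound} and stability bound the number of components and the bundle $\E$. Hence the stack is of finite type.

Let $\mathfrak o$ be a discrete valuation ring with fraction field $F$. Take an $F$-point whose evaluation extends over $\mathfrak o$. We show that it has a unique limit, allowing finite extensions of $F$. If there is a stem, it is a stable map to $X$. It has a unique limit, which prescribes the limit of the evaluation of each leg. Limits of the pieces glue, and every limit arises in this way. So we may assume that $\bS=\PP^1_F$, $p_0=\infty$, and $\xi=\partial_w$.

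Let $N\subset F$ be the finite set of points over which there is a marked point, a contracted tree, or an unstable value of $\phi$. The section defines a map $u\colon\PP^1_F\to X$. It lies over a single point of $C_0\git G$, so stable reduction applies to it.

Nodal models of $(\PP^1_F,\infty)$ correspond to non-empty finite sets of discs $|w-a|\le|r|$ which are closed under joins. (The join of two discs is the smallest disc containing both.) The component given by a disc has coordinate $(w-a)/r$. Hence $\partial_w$ extends to a section of $\omega^{-1}(-2p_0)$ exactly when all radii are at least $1$, and the legs are then the discs of radius $1$. Call a disc \emph{essential} if $u$ has non-constant reduction on it. There are finitely many essential discs, and $u$ is indeterminate at a point of a model exactly when an essential disc is contracted to that point.

Take the model $\bS$ generated under joins by
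\begin{enumerate}
\item[(i)] the essential discs of radius greater than $1$;
\item[(ii)] the discs of radius $1$ which contain a point of $N$ or an essential disc.
\end{enumerate}
This set is non-empty by stability. The points of $N$ specialize to $\bS^\circ$, and the indeterminacies of $u$ lie there too. So $u$ extends $(\E,\phi)$ to the complement of finitely many closed points of $\bS^\circ$.

At these points $\bS$ is a regular surface. A bundle with reductive structure group extends uniquely across such a point \cite[Th\'eor\`eme 6.13]{CTS}. The induced section of the affine bundle $\E\times_GC_0$ extends as well. Its preimage in $\E\times_GC$ is projective over $\bS$. Stable reduction of $(\Sigma,p_i,\phi)$ in this preimage gives $c$ and $\phi$, with $c$ an isomorphism away from these points and the contracted trees of the generic fibre.

This limit is stable. A component of the stem is essential or is a join of two others. On an unstable leg, $\phi$ would be a constant map to $X$ without marked points, and then the disc would contain neither points of $N$ nor essential discs.

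Conversely, in any limit the set $N$ and the indeterminacies of $u$ specialize to $\bS^\circ$. So its model contains the discs (i) and (ii). The section is generically semistable on every component of $\bS$, so it is obtained from the model by the construction above. An additional disc of radius $1$ would then give an unstable leg. In the absence of those, a minimal additional disc would give an unstable component of the stem. This proves uniqueness.
\end{proof}

\section{A characterization of the cone}

The group $\CC^\times$ acts on $Z_{m,n,\beta}$ by rescaling $\xi$. We normalize its character $q$ so that $\xi$ is an invariant section of $q\,\omega^{-1}(-2p_0)$. On a leg, the cotangent lines at finite points and the tangent line at $\infty$ then have weight $q$.

We use virtual localization \cite[Theorem 5.13]{KS}, \cite{KR}. On a Deligne--Mumford stack with an equivariant perfect obstruction theory, after inverting the $1-\lambda q^k$, the class $\O^\vir$ is the push-forward of $\O^\vir/\Eu(N^\vir)$ from the fixed locus of $\CC^\times$.\footnote{One may have to pass to a finite cover of $\CC^\times$. Its kernel acts trivially on the ambient stack, so fractional powers of $q$ do not occur in the results.} When this locus is proper over $X$, it defines a localized push-forward $\ev^{\rm loc}_{0*}$.

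Let $\Q_{m,\beta}$ be the stack of the same data with $n=0$ and with $\bS=\PP^1$ a fixed parameterized leg, on which no stability condition is imposed. The group $\CC^\times$ acts by rotation. For $a\in K_G(C)$ put $\underline a=Rc_*\phi^*a$, a class on the universal curve $\bS$. Let $\B$ be the completed $\lambda$-algebra over $R[q^{\pm1}]$ generated by these classes, and $\B_+$ its part with coefficients in $R_+$.

Fix a twisting by a $G$-equivariant bundle on $C$, and an input $\t\in K_G(C)[q^{\pm1}]\widehat\otimes R_+$ evaluated at the points $p_i$. Define
\[
I[b]=(1-q)\sum_{m,\beta}Q^\beta\,\ev_{0*}^{\rm loc}
\Big[\cc\,\O^\vir_{\Q_{m,\beta}}\,b|_{w=0}\prod_{i=1}^m\t(L_i)\Big]^{S_m}.
\]
The proof below shows that the fixed loci here are proper over $X$.

\begin{Theorem}\label{mirror}
For every $b\in\B_+$, the series $I[\Exp(b/(1-q))]$ lies in the cone $\L$ of $X$ with the given twisting. The series $I[1]$ cover $\L$ as $\t$ varies.
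\end{Theorem}

We prove this together with a criterion which involves only $X$. On $\M_{0,1+k}(X,\beta)$, with marked points $x_0,\dots,x_k$ on the curve $\Sigma$, put
\[
N_k=q\Big(\sum_{i=1}^kL_i^{-1}+R\Gamma\big(\Sigma,\omega^{-1}(-2x_0-x_1-\dots-x_k)\big)\Big).
\]
For $V\in\K$ with coefficients in $R_+$, let
\[
\Theta(V)=\sum_{k,\beta}Q^\beta\,\ev_{0*}\Big[\frac{\cc\,\O^\vir}{\Eu(N_k)}\prod_{i=1}^k\ev_i^*V(q)\Big]^{S_k}.
\]
Here $q$ is a scalar subject to the Adams operations. It is not replaced by $L_i$.

\begin{Proposition}\label{criterion}
The point $1-q+V$ lies in $\L$ if and only if $V+\Theta(V)\in\K_+$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{mirror} and Proposition \ref{criterion}]
Let $Z$ be the disjoint union of the stacks $Z_{m,n,\beta}/(S_m\times S_n)$, with the integrand
\[
\mathcal A=Q^\beta\,\cc\,\prod_i\t(L_i)\prod_jb|_{y_j}.
\]
All expressions are universal polynomials in the Adams operations of the coefficients of $\t$ and $b$. By the splitting principle we may take these coefficients to be sums of variables $x$ with $\Psi^kx=x^k$. This amounts to colouring the marked points by the variables. By Proposition \ref{proper},
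\begin{equation}\label{poly}
\ev_{0*}(\mathcal A\,\O^\vir)\in\K_+.
\end{equation}
We compute this class by localization.

\emph{One leg.} Let $U\subset Z$ be the open substack where there is no stem, and let $V$ be the contribution of its fixed locus. For $(m,n,\beta)\ne0$, forgetting the origin of the leg makes $\Q_{m,\beta}\times\mathbb A^n$ a $\mathbb G_a$-torsor over the corresponding part of $U$, before the division by permutations. The fibre has tangent weight $q^{-1}$. So the fixed loci are identified, and the Euler classes of the normal bundles differ by $1-q$. The light points sit at the origin, and contribute $\sum_n\operatorname{Sym}^n\big(b|_0/(1-q)\big)$. The omitted space $\Q_{0,0}=X$ contributes $1-q$ to $I$. Therefore
\[
1-q+V=I[\Exp(b/(1-q))].
\]

\emph{A stem with $k\ge0$ legs.} Such objects form the image of the gluing map
\[
D_k=\big(\M_{0,1+k}(X)\times_{X^k}U^k\big)/S_k\longrightarrow Z.
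\]
Compare the obstruction theories. Maps to $[C/G]$ glue at the nodes, which gives the fibre product over $X^k$. Smoothing the $i$-th node adds $qL_i^{-1}$. For the vector field, the sections of $\omega^{-1}(-2p_0)$ vanishing on the stem are exactly the sections of $\omega^{-1}(-2\infty)$ on the separate legs. The quotient sheaf is $\omega^{-1}(-2x_0-x_1-\dots-x_k)$ on the stem. By \eqref{pot}, the virtual normal complex of the gluing map therefore has class $N_k$, and it has pure weight $q$.

It follows that the fixed locus of $D_k$ is open in that of $Z$, and carries the same fixed obstruction theory. These loci and the fixed locus of $U$ partition the fixed locus of $Z$. So each of them is also closed, and hence proper over $X$.

On $D_k$, the class $\mathcal A$ is the product of $Q^\beta\cc$ for the stem and of the classes $\mathcal A$ for the legs. For the insertions this is clear. For the twisting it follows from the exact sequence
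\[
0\to\bigoplus_i\phi^*E|_{\text{leg}_i}(-\infty)\to\phi^*E(-p_0)\to\phi^*E|_{\text{stem}}(-p_0)\to0,
\]
where the legs include the trees over them. The factorization is $S_k$-equivariant. For $\Det$ this is due to the factor $(-1)^{\operatorname{rk}}$, which supplies the Koszul signs.

By base change, the push-forward along the $k$ legs is the $k$-th external power of $V$, pulled back from $X^k$. Thus the loci $D_k$ contribute $\Theta(V)$, and \eqref{poly} reads
\begin{equation}\label{eq}
V+\Theta(V)\in\K_+.
\end{equation}

\emph{The trivial group.} Apply this to $C=X$, $G=1$, and $b=0$. The fixed loci in $U$ are of two kinds. A leg with one marked point at the origin contributes $\t(q)$. A constant leg with a stable map attached at the origin has normal bundle $q^{-1}L_0^{-1}$, and contributes the corresponding term of $\J$. So $I[1]=\J(\t)$, and every point of $\L$ satisfies \eqref{eq}.

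\emph{Uniqueness.} Every term of $\Theta$ has $\beta\ne0$ or $k\ge2$. Hence $V\equiv V'\bmod R_n$ implies $\Theta(V)\equiv\Theta(V')\bmod R_{n+1}$. If $V$ and $V'$ both satisfy \eqref{eq} and $V-V'\in\K_-$, induction on $n$ gives $V=V'$. Since every projection to $\K_+$ is realized by a point of $\L$, the solutions of \eqref{eq} are exactly the points of $\L$, shifted by $1-q$. This proves the proposition and the first claim of the theorem.

Finally, changing $\t$ by $\delta$ with coefficients in $R_n$ changes $I[1]$ by $\kappa_G\delta$ modulo $R_{n+1}$. As $\kappa_G$ is onto, successive approximation gives the second claim.
\end{proof}

\section{Ruling spaces and level structures}

\begin{Proposition}[cf.\ \cite{G8}]\label{ruled}
For $f=I[1]$ we have $(1-q)\T_f=I[\B]$. In particular, $\T_f$ is an $R[q^{\pm1}]$-module and $f\in(1-q)\T_f$. Every $f'\in(1-q)\T_f$ with $f'\equiv1-q\bmod R_+$ lies in $\L$, and $\T_{f'}=\T_f$.
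\end{Proposition}

Taking $G=1$, we see that this applies to every point of every twisted cone.

\begin{proof}
Let $b\in\B_+$ and $b'\in\B$. Since $\Exp\colon\B_+\to1+\B_+$ is bijective, we can apply Theorem \ref{mirror} over $R[\varepsilon]$ to $(1-q)\Exp^{-1}(1+b)+\varepsilon b'$. We obtain
\[
I[1+b]+\varepsilon\,\frac{I[(1+b)b']}{1-q}\in\L.
\]
Thus $I[1+b]\in\L$, and its tangent space contains $M=I[\B]/(1-q)$.

We have $I[\underline a]/(1-q)\equiv\kappa_Ga\bmod R_+$. By successive approximation, the $R[q^{\pm1}]$-combinations of these vectors project onto $\K_+$. So $M$ is the whole tangent space, for every $b$. The same approximation writes $f'-f$ as $I[b]$ with $b\in\B_+$.
\end{proof}

\begin{Lemma}\label{vary}
Let $g,g'\in\L$ and $g\equiv g'\bmod R_n$, where $n\ge1$. Let $\delta$ be the projection of $g-g'$ to $\K_+$. Modulo $R_{n+1}$, the maps $\K_+\to\K_-$ with graphs $\T_g$ and $\T_{g'}$ differ by
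\[
s\mapsto s(1)\delta(1)/(1-q).
\]
\end{Lemma}

\begin{proof}
Modulo $R_{n+1}$, only $\M_{0,3}(X,0)=X$ contributes to the difference of the differentials of $\J$. The twisting is trivial there.
\end{proof}

From now on $T$ acts freely on its semistable locus, unless stated otherwise. We write $I_G$ and $I_T$ for the untwisted series of the two groups, defined over $R$ and $\widetilde R$ respectively.

Consider a twisting of $Y$ by a sum $E=\bigoplus P^{-\chi}$ of line bundles. Let $\Gamma_\cc$ multiply the $\widetilde Q^\beta$-term of a series by
\begin{equation}\label{index}
\cc\Big(\sum_\chi P^{-\chi}\,\frac{1-q^{-\chi(\beta)}}{q-1}\Big).
\end{equation}
For $(\gt,\Eu_{\Lambda_0})$ this operator is $\Gamma$. For $E=\bigoplus_{\alpha>0}P^{-\alpha}$ and $\cc=\Det^{-1}$ it is $\Xi$. We denote the cone of this last twisting by $\L_Y^{\det}$.

\begin{Proposition}[cf.\ \cite{G8,RZ,GY}]\label{twist}
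Let $f\in\L_Y$ over $\widetilde R$. Then $\Gamma_\cc f$ lies in the twisted cone, and its tangent space is $\Gamma_\cc\T_f$. Moreover, $\T_f$ is invariant under all $\widehat P^\chi$.
\end{Proposition}

\begin{proof}
Write $f=I_T[1]$ with an input $\t=\sum_d\t_d$, where $\t_d$ involves only monomials $\widetilde Q^\beta$ of $T$-degree $d$. Colour the points $p_i$ by these degrees $d_i$. On $\bS$, form the modified $T$-bundle
\[
\E'=\E\Big(\sum_id_i\,c(p_i)\Big).
\]
It coincides with $\E$ near the stem, and on a leg it depends only on the data of that leg. So the proofs of Theorem \ref{mirror} and Proposition \ref{ruled} are unchanged if we compute the twisting on $\bS$ using $\E'$. They are also unchanged if we add to $\B$ the line bundles associated with $\E'$.

On the fixed loci of $\Q_{m,\beta}$, all $c(p_i)$ lie at the origin. There $\E'$ is the equivariant bundle on $\PP^1$ with trivial weight at $\infty$ whose degree is the total $T$-degree of the Novikov monomial in that term. A line bundle of degree $k$ with fibre $P^{-\chi}$ at $\infty$ has fibre $P^{-\chi}q^{-k}$ at $0$. Its twist by $\O(-\infty)$ has index $P^{-\chi}(1-q^{-k})/(q-1)$.

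Thus the new twisting multiplies each term by \eqref{index}, and $\Gamma_\cc f$ lies in the twisted cone. Applying this over $\widetilde R[\varepsilon]$, we see that $\Gamma_\cc\T_f$ is tangent to that cone. It is the whole tangent space by successive approximation, because $\Gamma_\cc$ preserves the filtration and is an automorphism of $\K_+$.

Likewise, $\widehat P^\chi I_T[\underline a]$ is obtained by multiplying $\underline a$ by a line bundle associated with $\E'$. So it lies in $(1-q)\T_f$. The vectors $I_T[\underline a]$ generate $(1-q)\T_f$ over $\widetilde R[q^{\pm1}]$, and $\widehat P^\chi$ is semilinear over this ring.
\end{proof}

\section{Non-abelian localization}

Let $\rho$ be the half-sum of the positive roots, and put $w\star h=P^{w\rho-\rho}w(h)$. Call $h$ \emph{anti-invariant} if $w\star h=(-1)^wh$ for all $w$. For example, $\Delta$ is anti-invariant. The following facts are classical.

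\begin{Lemma}\label{weyl}
We have $K(Y)^W=\kappa_TK_G(C)$, and the anti-invariant part of $K(Y)$ is $\Delta\,K(Y)^W$. Moreover, $\pi(\Delta\,\kappa_Ta)=\kappa_Ga$ and $\pi(w\star h)=(-1)^w\pi(h)$.
\end{Lemma}

\begin{proof}
Let $\ind\colon K_T(C)=K_G(C\times G/B)\to K_G(C)$ be the push-forward. In the free module $K_T(G/B)$, restriction to the fixed points shows that
\[
\Delta\,[\O]=\sum_w(-1)^wP^{w\rho-\rho}[\O_{wB}],\qquad \Eu(T_{G/B})=\sum_w[\O_{wB}].
\]
Multiplying by a class on $C\times G/B$ and pushing forward, we get in $K_T(C)$
\[
\Delta\ind(h)=\sum_w(-1)^w\,w\star h,\qquad \ind(\Delta h)=\sum_ww(h).
\]
Also $\ind(\Delta a)=|W|a$ for $a\in K_G(C)$, since $\Delta$ corresponds to $\Eu(T_{G/B})$. Applying $\ind$ to the first identity now shows that $\ind$ factors through antisymmetrization. All the claims follow, because $\kappa_T$ is onto and $|W|\,\pi\kappa_T=\kappa_G\ind$.
\end{proof}

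The multiplier defining $\Xi$ is $q^{\rho(\beta)}$ times the $W$-equivariant expression $\prod_{\alpha>0}(-P^\alpha)^{\alpha(\beta)}q^{\alpha(\beta)^2/2}$. Hence
\begin{equation}\label{star}
w\star\Xi h=\Xi\,\widehat P^{w\rho-\rho}\,w(h).
\end{equation}
In particular, $\Xi\widehat\Delta h$ is anti-invariant whenever $h$ is $W$-invariant. By Proposition \ref{twist}, the space $\Xi\T_f$ is $\star$-invariant for $f\in\L_Y^W$.

The next computation follows the abelianization of quasimap I-functions in \cite{BCK,Webb,Wen}.

\begin{Proposition}\label{abel}
Let $\t\in K_G(C)[q^{\pm1}]\widehat\otimes R_+$, and let $b$ be an insertion built from the classes $\underline a$, $a\in K_G(C)$, with coefficients in $R$. Then
\[
I_G[b]=\pi\spe\Xi\widehat\Delta\,I_T[b].
\]
\end{Proposition}

\begin{proof}
Let $I_d$ be the part of $I_T[b]$ of $T$-degree $d$, restricted to $Y^\circ$.

A fixed point of $\Q_{m,\beta}$ for the group $G$ carries a $\CC^\times$-equivariant bundle. The action on its fibre at $\infty$ is trivial, since it fixes a point of $C^{ss}$. Such bundles are induced from the $T$-bundles $\E_d$ of dominant degree $d$. They have no equivariant deformations. Their equivariant automorphisms form the parabolic subgroup $H_d\supset B$ with roots $\alpha(d)\ge0$, acting in the standard way on the fibre at $\infty$.

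So the fixed locus is the union of the stacks $F_d/H_d$, where $F_d$ is the fixed locus in the space of stable sections of $\E_d\times_TC$ with value at $\infty$ in $C^{ss}$. The quotient $F_d/T$ is the part over $Y^\circ$ of the fixed locus for $T$. The insertions agree. The virtual normal bundle for $G$ has one additional summand, the moving part of $-R\Gamma(\PP^1,\operatorname{ad}\E_d)$. Its inverse Euler class is
\[
e_d=\prod_{\alpha(d)>0}\gamma_{\alpha(d)}(P^\alpha)\,\gamma_{-\alpha(d)}(P^{-\alpha})\,(1-P^{-\alpha}).
\]
Thus $e_dI_d$ is pulled back from a class on $C^{ss}/H_d$. After specialization, the push-forward of that class to $X$ is the contribution of $d$ to $I_G[b]$.

By \eqref{pair},
\[
\Xi\widehat\Delta I_d=e_dI_d\prod_{\alpha>0,\ \alpha(d)=0}(1-P^{-\alpha}).
\]
The last product is the Euler class of the vertical tangent bundle of $C^{ss}/B\to C^{ss}/H_d$. Its push-forward is the order of the stabilizer $W_d$. So the contribution of $d$ equals $\frac{|W|}{|W_d|}\pi\spe\Xi\widehat\Delta I_d$. By \eqref{star} and Lemma \ref{weyl}, the class $\pi\spe\Xi\widehat\Delta I_d$ is constant on the $W$-orbit of $d$. This proves the formula.
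\end{proof}

The proof takes place over $Y^\circ$. So the formula remains valid, with $I_T$ defined only over $Y^\circ$, when $Y$ is singular.

In the next theorem $\L_Y^{\det}$ is taken over $R$, with the specialized Novikov's variables. Since $\spe$ is a surjective homomorphism of ground rings, it maps points and tangent spaces over $\widetilde R$ to points and tangent spaces over $R$.

\begin{Theorem}\label{tangent}
If a tangent space $\T$ of $\L_Y^{\det}$ is $\star$-invariant, then $\pi(\T)$ is a tangent space of $\L_X$.
\end{Theorem}

\begin{proof}
For an input $\t\in K_G(C)\widehat\otimes R_+$, put $g(\t)=\spe\Xi I_T[1]$. By Proposition \ref{twist} this point lies in $\L_Y^{\det}$. Its tangent space is $\star$-invariant, because $I_T[1]$ is $W$-invariant.

We first find $\t$ with $\T_{g(\t)}=\T$. Let $\T=\T_g$, and suppose that $\T\equiv\T_{g(\t)}\bmod R_n$. (For $n=1$ this holds with $\t=0$.) Since $g\in(1-q)\T$, there is $g'\in(1-q)\T_{g(\t)}$ with $g'\equiv g\bmod R_n$. By Proposition \ref{ruled}, $g'$ lies in the cone and has tangent space $\T_{g(\t)}$. By Lemma \ref{vary}, the two graphs differ modulo $R_{n+1}$ by $s\mapsto s(1)\delta(1)/(1-q)$.

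Both graphs are $\star$-invariant, and the $\star$-action preserves $\K_\pm$. So multiplication by $\delta(1)$ commutes with the $\star$-action modulo $R_{n+1}$. This means that $\delta(1)$ is $W$-invariant modulo $R_{n+1}$. By Lemma \ref{weyl}, it lifts to $a\in K_G(C)\otimes R_n$. Then $g(\t+a)\equiv g(\t)+\delta(1)\bmod R_{n+1}$, and Lemma \ref{vary} gives $\T_{g(\t+a)}\equiv\T\bmod R_{n+1}$. The process converges to the required $\t$.

For this $\t$ and $a\in K_G(C)$, put
\[
h_a=\spe\Xi\widehat\Delta\,I_T[\underline a]/(1-q).
\]
By Propositions \ref{ruled} and \ref{twist}, $h_a$ lies in $\T$. It is anti-invariant, and $h_a\equiv\Delta\,\kappa_Ta\bmod R_+$. By Lemma \ref{weyl} and successive approximation, the $h_a$ generate the anti-invariant part of $\T$ as a complete $R[q^{\pm1}]$-module.

The map $\pi$ factors through the projection to this part. By Proposition \ref{abel}, $\pi(h_a)=I_G[\underline a]/(1-q)$. By Proposition \ref{ruled}, these vectors generate the tangent space of $\L_X$ at $I_G[1]$.
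\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By Proposition \ref{twist}, $\Gamma\L_Y\subset\L_{\Pi\gt}$. Since $\Gamma\equiv1\bmod\Lambda_0$, successive approximation gives equality. The operator $\Gamma$ is invertible and commutes with $W$.

(b) Let $f\in\L_Y^W$. The space $\T=\spe\Xi\T_f$ is a $\star$-invariant tangent space of $\L_Y^{\det}$. By Propositions \ref{ruled} and \ref{twist}, we have $\widehat\Delta f\in(1-q)\T_f$. Therefore
\[
\lim\Gamma f\in(1-q)\,\pi(\T),\qquad \lim\Gamma f\equiv(1-q)\pi(\Delta)=1-q\bmod R_+.
\]
By Theorem \ref{tangent} and Proposition \ref{ruled}, this point lies in $\L_X$.

For surjectivity, take $f=\J(\t)$ with $\t\in K(Y)^W[q^{\pm1}]\widehat\otimes R_+$. Change $\t$ by $\kappa_Ta$, where $a\in K_G(C)[q^{\pm1}]\otimes R_n$. By \eqref{approx} and Lemma \ref{weyl}, $\lim\Gamma f$ changes by $\kappa_Ga$ modulo $R_{n+1}$. So the projection of $\lim\Gamma f$ to $\K_+$ can be prescribed at will, and every point of $\L_X$ is reached.
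\end{proof}

\begin{Remark}
In Theorem \ref{main}, one may replace $\Eff_T$ by the smaller semigroup generated by the rational curves in $Y$. To prove the inclusion in (b), use fresh Novikov's variables for the larger semigroup. The result involves only the smaller one, and can then be specialized to $R$. The rest of the proof is unchanged.
\end{Remark}

\section{Explicit reconstruction}

\begin{Corollary}\label{linear}
Let $C$ be a representation of $G$, with $G$ acting freely on $C^{ss}$. No assumption on $Y$ is made. Then $\L_X$ consists exactly of the series \eqref{intro}, where
\[
\tau\in K_G(pt)\widehat\otimes R_+,\qquad \nu\in1+K_G(pt)[q^{\pm1}]\widehat\otimes R_+.
\]
\end{Corollary}

In \eqref{intro}, $\chi$ runs over the weights of $T\times A$ on $C$ with multiplicities. The sum is over those $d$ for which $\bigoplus_{\chi(d)\ge0}C_\chi$ meets $C^{ss}$. The notation $Pq^d$ means the substitution $P^\chi\mapsto P^\chi q^{\chi(d)}$, and the root factors are interpreted as in \eqref{lim}.

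\begin{proof}
Take $\t=0$, so that no contracted trees occur. The space of sections of $\E_d\times_TC$ is a vector space, with obstruction space $H^1$. Its localized push-forward under the evaluation at $\infty$ is $1/\prod_\chi\gamma_{\chi(d)}(P^\chi)$. For a representation $a$, the fibre of $\underline a$ at the origin is $a(Pq^d)$.

By Proposition \ref{abel}, the series \eqref{intro} therefore equals $I_G[\Exp(b/(1-q))]$, where $b$ corresponds to $\tau+(1-q)\Exp^{-1}\nu$. It lies in $\L_X$ by Theorem \ref{mirror}. To leading order, its projection to $\K_+$ is $\kappa_G\big((1-q)\nu+\tau\big)$. By successive approximation, every point of $\L_X$ occurs.
\end{proof}

Finally, we return to the form in which the theorem was stated for grassmannians. Let $D\equiv1\bmod\widetilde R_+$ be a series in the operators $\widetilde Q^\beta$ and $\widehat P^\chi$, with scalar coefficients rational in $q$ as in $\K$. Call $D$ a \emph{symmetry} if it preserves the cones of $Y$ twisted by products of Euler classes, also after adjoining variables to the ground ring. For projective $Y$, the pseudo-finite-difference operators forming the group $\mathcal P$ of \cite{GY} are symmetries, by \cite{G8,G10,G11}; see \cite[Section 4]{GY}.

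\begin{Corollary}\label{orbit}
Under the assumptions of Theorem \ref{main}, let $D$ be a symmetry commuting with $W$, and let $f\in\L_Y^W$. Then $\lim D\Gamma f:=\pi\spe D\,\Xi\widehat\Delta f$ lies in $\L_X$.
\end{Corollary}

\begin{proof}
We first show that $D\Xi f\in\L_Y^{\det}$ for all $f\in\L_Y$. Twist by $\bigoplus_{\alpha>0}P^{-\alpha}$ and the class $\cc(E)=\Eu_y(E)/\Eu_{y'}(E^\vee)$. At $y'=1/y$ this class becomes $y^{\operatorname{rk}}\Det^{-1}$.

By Proposition \ref{twist} and the hypothesis, $V=D\Gamma_\cc f-(1-q)$ satisfies \eqref{eq} as a power series in $y,y'$. Modulo $\widetilde R_n$, we can write $V+\Theta(V)=N/(s\,e)$. Here $N$ is polynomial in $y,y',q^{\pm1}$, the factor $s$ is a product of terms $1-\lambda q^k$, and $e$ is a product of terms $1-\lambda q^jy^k$ and $1-\lambda q^jy'^k$ with $k>0$. Equation \eqref{eq} says that $s$ divides $N$.

Now set $y'=1/y$. The expression $V+\Theta(V)$ becomes a Laurent polynomial in $y$. Expanding $(N/s)/e$ in powers of $y$ shows that its coefficients lie in $\K_+$. At $y=1$ we obtain the criterion of Proposition \ref{criterion} for $D\Xi f$.

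The same argument over $\widetilde R[\varepsilon]$ shows that $D\Xi\T_f$ is a tangent space of $\L_Y^{\det}$. For $f\in\L_Y^W$ it is $\star$-invariant, since $D$ commutes with $W$ and with multiplication by $P^\chi$. We conclude as in the proof of Theorem \ref{main}(b).
\end{proof}

For $C=\operatorname{Hom}(\CC^n,\CC^N)$, $A=(\CC^\times)^N$, and $f$ the small J-function of $(\CC P^{N-1})^n$, Corollary \ref{orbit} is \cite[Theorem 4.1]{GY}.

\end{document}
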